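\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[On the values of the Beauville dimension]{On generalised Beauville groups and the values of their Beauville dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beauville groups, Beauville dimension, rigid varieties isogenous to a product}
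\subjclass[2020]{14L30, 14J10, 20D60, 20D15}

\begin{abstract}
The Beauville dimension of a finite group $G$, introduced by Carta and Fairbairn, is the least number of $G$-coverings of $\mathbb P^1$ with three branch points on whose product $G$ acts freely. The values found so far were $2$, $3$ and $4$. We prove that every integer $n\geq 2$ occurs, both for perfect groups and for solvable groups of order prime to any given number. This also solves a problem of Carta and Fairbairn on the role of the prime $3$.

The main tool is a construction of group extensions in which the stabilizers of prime order are prescribed for all such coverings at once.

We also determine the values taken on the groups whose order has exactly $k$ prime divisors. For $k\geq 2$ they are $2,3,\dots,3k$, and for $k=1$ we give the list for each prime.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

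Beauville observed in \cite{Bea83} that the group $\Z_5^2$ acts freely on the product of two Fermat quintics. Starting from this example, Catanese \cite{Cat00} studied the rigid surfaces that are free quotients of a product of two curves of genus at least two, now called Beauville surfaces. They are encoded by finite group theory, and Bauer, Catanese and Grunewald \cite{BCG05} began the search for the groups that occur. Among the results of this search, every non-abelian finite simple group except $\mathcal A_5$ gives a Beauville surface, see \cite{GLL12}, \cite{GM12}, \cite{FMP13}.

A group that gives no surface may still act freely on a product of more curves. A \textit{generating triple} of a finite group $G$ is a triple $S=(x,y,z)$ of non-trivial generators of $G$ with $xyz=1$. It defines a $G$-covering of $\mathbb P^1$ with three branch points. The elements of $G$ having a fixed point on this covering form the set
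\[
\Sigma(S):=\bigcup_{g\in G}g\left(\langle x\rangle\cup\langle y\rangle\cup\langle z\rangle\right)g^{-1}.
\]
A \textit{Beauville structure} of length $n$ is a sequence of generating triples $S_1,\dots,S_n$ such that
\[
\Sigma(S_1)\cap\dots\cap\Sigma(S_n)=\{1\}.
\]
Following Carta and Fairbairn \cite{CF}, a group admitting such a structure is a \textit{generalised Beauville group}, and the least length of a structure is its \textit{Beauville dimension} $d(G)$. The groups of the Beauville surfaces of unmixed type are those with $d(G)=2$.

Carta and Fairbairn computed the groups of order at most $1023$ having Beauville dimension $2$, $3$ and $4$, and the geometry of the corresponding quotients was examined by Fallucca, Gleissner and Ruhland \cite{FGR}. Two questions were left open. The first is whether $d(G)$ is bounded: to our knowledge, no generalised Beauville group with $d(G)>4$ was known. The second is \cite[Problem 4.3]{CF}, which asks whether $d(G)>2$ is possible for a group of order not divisible by $3$.

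Our first result answers both of them.

\begin{theorem}\label{thm: all_values}
Let $n\geq 2$ be an integer.
\begin{enumerate}
\item Let $H$ be a finite $2$-generated group, possibly trivial, and let $\pi$ be a finite set of at least $n$ primes containing the prime divisors of $|H|$. There is a finite group $G$ with $d(G)=n$ which is an extension of $H$ by a solvable group and whose order has $\pi$ as its set of prime divisors.
\item There is a finite perfect group $G$ with $d(G)=n$.
\end{enumerate}
\end{theorem}

For $H$ trivial we obtain solvable groups of any Beauville dimension whose order avoids any given finite set of primes. The number of primes involved grows with $n$, and this is unavoidable. The precise relation is the following.

\begin{theorem}\label{thm: spectrum}
The Beauville dimensions of the generalised Beauville groups whose order has exactly $k\geq 2$ prime divisors are exactly the integers $2,3,\dots,3k$. For groups of prime power order they are exactly those listed in Table \ref{table: p-groups}.
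\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$p$ & $2$ & $3$ & $5$ & $\geq 7$\\
\hline
$d(G)$ & $2,3$ & $2,3,4$ & $2,3$ & $2$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The Beauville dimensions of generalised Beauville $p$-groups}\label{table: p-groups}
\end{table}

From dimension three on, a group acting freely on a product of curves need not act faithfully on the factors of a minimal realization, see \cite{FGR}. Ruhland \cite{Ruh} studied the variant $d_{\mathcal U}(G)$ of the Beauville dimension that allows such actions. For abelian groups he proved that, when it is finite, it equals $\max\{\mathrm{rk}(G),\mathrm{rk}_3(G)+2\}$. There the large values come from a large number of generators, and the formula gives at most $4$ for $2$-generated groups. Our groups are $2$-generated, and our lower bounds hold for the non-faithful actions too. In particular we obtain the following geometric statement.

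\begin{corollary}\label{cor: geometry}
For every $n\geq 2$ there is a rigid manifold of general type $(C_1\times\dots\times C_n)/G$, where $G$ is a $2$-generated group acting faithfully on each curve $C_i$ and freely on their product, with the following property. No free action of $G$ on a product of fewer than $n$ curves of genus at least two has a rigid quotient.
\end{corollary}

The difficulty in bounding $d(G)$ from below is that one has to control all the generating triples of $G$. We do so by means of the next result, a simplified form of Theorem \ref{thm: realization}.

\begin{theorem}\label{thm: short}
Let $A$ be a finite, non-cyclic, $2$-generated group, and let $\pi$ be a finite set of primes containing the prime divisors of $|A|$. For each $q\in\pi$, let $\lambda_q$ be an arbitrary function on the set of conjugacy classes of cyclic subgroups of $A$. Then there is a $2$-generated extension $G$ of $A$ by a finite nilpotent group with the following property. The generating triples $S_1,\dots,S_n$ of $G$ form a Beauville structure if and only if, for every $q\in\pi$, no value of $\lambda_q$ is taken on the image in $A$ of each one of $S_1,\dots,S_n$.
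\end{theorem}

The closest earlier construction we know is due to Malestein and Putman \cite{MP19}. For a problem on the homology of finite covers, they produced finite $p$-groups in which every element outside the Frattini subgroup has a non-trivial central power, all these powers being detected by a single linear form. The idea of reading high $p$-power maps on a graded piece of the Zassenhaus filtration of a free group comes from their work. We apply it to the kernel of a presentation of $A$, and we combine it with the description of the relation module given by Gasch\"utz \cite{Gas54}. This makes the central powers depend on the image in $A$ in any way we like, and so it ties different primes together.

Here is the plan of the paper. Section \ref{sec: description} recalls the dictionary between triples and rigid quotients. Section \ref{sec: extensions} contains the proof of Theorem \ref{thm: realization}. In Section \ref{sec: all_values} we deduce Theorem \ref{thm: all_values} and Corollary \ref{cor: geometry}, and in Section \ref{sec: primes} we prove Theorem \ref{thm: spectrum}. Section \ref{sec: remarks} collects some comments on the groups we obtain. No computer calculation is used.

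\section*{Notation}

We write $\Z_m$ for the cyclic group of order $m$, $o(g)$ for the order of an element $g$, $\Phi(G)$ for the Frattini subgroup of a finite group $G$, and $\pi(G)$ for the set of prime divisors of $|G|$. Curves are smooth, complex and projective. A compact complex manifold $X$ is called \textit{rigid} if $H^1(X,T_X)=0$.

\section{Algebraic description of rigid quotients of products of curves}\label{sec: description}

In this section we collect the standard facts needed later.

\subsection{Generating triples}

\begin{definition}
An element $g$ of a finite group $G$ is \textit{primitive} if $G=\langle g,h\rangle$ for some $h\in G$.
\end{definition}

Any two entries of a generating triple generate the group, so the entries are primitive. Conversely, if $G$ is not cyclic, then every generating pair $(x,y)$ gives a generating triple $(x,y,(xy)^{-1})$. In particular, the image of a generating triple in a non-cyclic quotient is again a generating triple.

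In the other direction we have the following classical result.

\begin{lemma}[Gasch\"utz \cite{Gas55}]\label{lem: Gaschutz}
Let $G\to Q$ be an epimorphism of finite groups, with $G$ $2$-generated. Then every generating pair of $Q$ lifts to a generating pair of $G$. Hence every generating triple of $Q$ lifts to a generating triple of $G$.
\end{lemma}

\begin{definition}
For a generating triple $S$ of $G$, we denote by $\cP(S)$ the set of conjugacy classes of subgroups of prime order of $G$ that are contained in $\Sigma(S)$.
\end{definition}

\begin{lemma}\label{lem: prime_order}
The set $\cP(S)$ is not empty, and for each prime $q$ it contains at most three classes of subgroups of order $q$. The triples $S_1,\dots,S_n$ form a Beauville structure if and only if $\cP(S_1)\cap\dots\cap\cP(S_n)=\emptyset$.
\end{lemma}

\begin{proof}
The entries of $S$ are non-trivial, and a cyclic group has at most one subgroup of order $q$. This gives the first sentence. Each $\Sigma(S_i)$ is closed under conjugation and under taking powers. So their intersection is non-trivial if and only if it contains a subgroup of prime order.
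\end{proof}

\subsection{Rigid quotients}

By the Riemann Existence Theorem, a generating triple $S=(x,y,z)$ of $G$ defines a curve $C_S$ with a faithful action of $G$, such that $C_S\to C_S/G\cong\mathbb P^1$ has three branch points. Every such covering arises in this way, and $\Sigma(S)$ is the set of elements with a fixed point on $C_S$. The genus of $C_S$ is at least two if and only if
\[
\frac1{o(x)}+\frac1{o(y)}+\frac1{o(z)}<1,
\]
and in this case $S$ is called \textit{hyperbolic}.

Let $G$ act freely and diagonally on a product of curves $D_1,\dots,D_m$ of genus at least two, and let $X$ be the quotient. The K\"unneth formula gives
\begin{equation}\label{eq: Kunneth}
H^1(X,T_X)\cong\bigoplus_{i=1}^m H^1(D_i,T_{D_i})^G .
\end{equation}
The $i$-th summand vanishes if and only if $D_i/G\cong\mathbb P^1$ and $D_i\to D_i/G$ has three branch points; see for instance \cite[Section 2]{Ruh}.

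\begin{proposition}\label{prop: dictionary}
Let $G$ be a finite $2$-generated group.
\begin{enumerate}
\item If $S_1,\dots,S_n$ is a Beauville structure consisting of hyperbolic triples, then $G$ acts freely on $C_{S_1}\times\dots\times C_{S_n}$, and the quotient is rigid and of general type.
\item Suppose that $G$ acts freely and diagonally on a product of $m$ curves of genus at least two, with rigid quotient. Then $d(G)\leq m$, even if the actions on the factors are not faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the above discussion. For part (2), let $Q_i$ be the quotient of $G$ acting faithfully on the $i$-th factor $D_i$. By \eqref{eq: Kunneth}, the curve $D_i$ is given by a generating triple of $Q_i$. We lift it to a generating triple $S_i$ of $G$ by Lemma \ref{lem: Gaschutz}. Every element of $\Sigma(S_i)$ has a fixed point on $D_i$. Since the action on the product is free, $S_1,\dots,S_m$ is a Beauville structure.
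\end{proof}

\section{Extensions with prescribed stabilizers of prime order}\label{sec: extensions}

Throughout this section $A$ is a finite, non-cyclic, $2$-generated group. Whenever a group comes with an epimorphism onto $A$, a bar denotes the image in $A$.

\subsection{Separating epimorphisms}\label{subsec: separating}

Fix a prime $q$. Let $\Gamma\to A$ be an epimorphism whose kernel $R$ is a free group of finite rank. We set
\[
R_1:=[R,R]R^q,\qquad V:=R/R_1,\qquad E:=\Gamma/R_1 .
\]
Then $E$ is a finite group with $E/V=A$, and conjugation makes $V$ a module over the group algebra $\F_q[A]$. For $g\in E$ we define
\[
v(g):=g^{o(\bar g)}\in V .
\]
Since $g$ commutes with its powers, $\bar g$ fixes the vector $v(g)$.

\begin{definition}
The epimorphism $\Gamma\to A$ is \textit{$q$-separating} if $E$ is $2$-generated and, for every primitive $g\in E$, the vector $v(g)$ is not zero and the stabilizer in $A$ of the line $\F_q\,v(g)$ is exactly $\langle\bar g\rangle$.
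\end{definition}

We need two sources of such epimorphisms. The second one is used only for perfect groups.

\begin{lemma}\label{lem: separating}
Let $F$ be the free group on two letters $\xi,\eta$.
\begin{enumerate}
\item Every epimorphism $F\to A$ is $q$-separating.
\item Assume that $q$ does not divide $|A|$ and that $A$ has no cyclic subgroup of index two. Then the epimorphism from the free product $A*A$ to $A$ which is the identity on both factors is $q$-separating.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall the description of the relation module, see \cite{Gas54}. Let $(a,b)$ be a generating pair of $A$, let $R'$ be the kernel of the map $F\to A$ with $\xi\mapsto a$, $\eta\mapsto b$, and put $R'_1:=[R',R']R'^q$ and $V':=R'/R'_1$. The group $R'$ is the fundamental group of the Cayley graph of $A$ with respect to $(a,b)$. So $V'$ is the first homology group of this graph with coefficients in $\F_q$, and the cellular chain complex gives an exact sequence of $\F_q[A]$-modules
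\begin{equation}\label{eq: relation_module}
0\longrightarrow V'\longrightarrow \F_q[A]\oplus\F_q[A]\longrightarrow I\longrightarrow 0,
\end{equation}
where $I$ is the augmentation ideal. In particular $\dim V'=|A|+1$. The class of $\xi^{o(a)}$ is the cycle $(\nu,0)$, where $\nu:=\sum_{c\in\langle a\rangle}c$.

Now let $(g,h)$ be any generating pair of $E$, and take $(a,b)=(\bar g,\bar h)$. The epimorphism $F\to E$ with $\xi\mapsto g$, $\eta\mapsto h$ maps $R'$ onto $V$. Hence it induces a surjection of $\F_q[A]$-modules
\begin{equation}\label{eq: psi}
\psi\colon V'\longrightarrow V,\qquad \psi(\nu,0)=v(g).
\end{equation}

(1) Here $E$ is $2$-generated and $\dim V=|A|+1$, so $\psi$ is an isomorphism. The element $\nu$ is not zero. For $c\in A$, the support of $c\nu$ is the coset $c\langle a\rangle$, so $c\nu$ is a multiple of $\nu$ if and only if $c\in\langle a\rangle$.

(2) The kernel $R$ acts freely on the Bass--Serre tree of $A*A$. The quotient graph has two vertices, both fixed by $A$, and $|A|$ edges, permuted regularly by $A$. So $R$ is free of finite rank, $V\cong I$, and $E\cong I\rtimes A$.

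Put $\sigma:=\sum_{c\in A}c$. Since $q$ does not divide $|A|$, all $\F_q[A]$-modules are semisimple, $\F_q[A]=\F_q\sigma\oplus I$, and $I^A=0$. For any generating pair $(a,b)$ of $A$, the sequence \eqref{eq: relation_module} then gives
\[
(V')^A=\F_q\sigma\oplus\F_q\sigma\qquad\text{and}\qquad V'/(V')^A\cong I .
\]
The quotient of $F/R'_1$ by $(V')^A$ is thus an extension of $A$ by the module $I$. It splits by the Schur--Zassenhaus theorem, so it is isomorphic to $E$. Hence $E$ is $2$-generated.

Consider now the map \eqref{eq: psi} for a generating pair $(g,h)$ of $E$. It vanishes on $(V')^A$ because $I^A=0$, and by counting dimensions its kernel is $(V')^A$. As $A$ is not cyclic, $\nu$ is not a multiple of $\sigma$, and so $v(g)\neq0$. If $c\in A$ stabilizes the line $\F_q\,v(g)$, then $c\nu=s\nu+t\sigma$ for some $s,t\in\F_q$. The subgroup $\langle a\rangle$ has index at least three, so some element of $A$ lies outside $\langle a\rangle\cup c\langle a\rangle$. Comparing its coefficients on the two sides gives $t=0$. Therefore $c\in\langle a\rangle$.
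\end{proof}

\subsection{The construction for one prime}

\begin{definition}
A \textit{labelling} of $A$ is a map $\lambda$ from the set of conjugacy classes of cyclic subgroups of $A$ to a finite set $\Lambda$. We write $\lambda(C)$ for the label of a cyclic subgroup $C$, and $\lambda(a):=\lambda(\langle a\rangle)$ for $a\in A$. For a triple $T=(x,y,z)$ we put
\[
\lambda(T):=\{\lambda(x),\lambda(y),\lambda(z)\}\subseteq\Lambda .
\]
\end{definition}

\begin{proposition}\label{prop: one_prime}
Let $\Gamma\to A$ be $q$-separating and let $\lambda$ be a labelling of $A$. Then $\Gamma\to A$ factors through a finite $2$-generated quotient $G$ of $\Gamma$ such that $P:=\ker(G\to A)$ is a $q$-group and the following hold.
\begin{enumerate}
\item The order of every primitive $g\in G$ is divisible by $q^2$. The subgroup $Z_g$ of order $q$ of $\langle g\rangle$ is contained in $P$ and is central in $G$.
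\item For primitive $g,h\in G$, we have $Z_g=Z_h$ if and only if $\lambda(\bar g)=\lambda(\bar h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of Subsection \ref{subsec: separating}.

\textbf{Step 1: a permutation module.} Let $\mathcal L$ be the set of the lines $\F_q\,v(g)\subseteq V$, where $g$ runs over the primitive elements of $E$. It is stable under $A$, because $v(tgt^{-1})=\bar t\cdot v(g)$ for $t\in E$. By assumption, the stabilizer $A_L$ of a line $L=\F_q\,v(g)$ is $\langle\bar g\rangle$. So $A_L$ is cyclic and acts trivially on $L$. Working orbit by orbit, we can therefore choose a generator $v_L$ of each $L\in\mathcal L$ in such a way that
\[
a\cdot v_L=v_{aL}\qquad\text{for all } a\in A .
\]

Fix a power $N$ of $q$ with $N\geq\max\{q,|\mathcal L|\}$. We claim that the tensors $v_L^{\otimes N}\in V^{\otimes N}$ are linearly independent. Fix $L$. For each $L'\neq L$ choose a linear form on $V$ that vanishes on $L'$ and takes the value $1$ on $v_L$. Complete these forms to a list of $N$ forms, all with value $1$ on $v_L$. Their tensor product is $1$ on $v_L^{\otimes N}$ and $0$ on every other $v_{L'}^{\otimes N}$, which proves the claim.

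Let $W\subseteq V^{\otimes N}$ be the span of these tensors. Let $\F_q^\Lambda$ be the vector space with a basis $(e_\ell)_{\ell\in\Lambda}$ indexed by the labels. By the claim there is a linear map
\[
\theta\colon W\longrightarrow\F_q^\Lambda,\qquad v_L^{\otimes N}\longmapsto e_{\lambda(A_L)} .
\]
The group $A$ permutes the given basis of $W$, and $A_{aL}=aA_La^{-1}$. Hence
\begin{equation}\label{eq: invariance}
\theta(a\cdot w)=\theta(w)\qquad\text{for all } a\in A,\ w\in W .
\end{equation}

\textbf{Step 2: the module $W$ as a normal subgroup.} Let $J$ be the augmentation ideal of $\F_q[R]$, and denote by $[r]\in V$ the class of $r\in R$. The rule $[r]\mapsto r-1$ identifies $V$ with $J/J^2$. If $r_1,\dots,r_s$ is a basis of the free group $R$, then $J$ is a free $\F_q[R]$-module on the elements $r_i-1$, see \cite{Fox53}. So $J^N$ is free on the products of $N$ of them, and multiplication induces an isomorphism
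\[
V^{\otimes N}\cong J^N/J^{N+1} .
\]
It is equivariant for the conjugation action of $\Gamma$, which on the left is the diagonal action through $A$.

For $i\geq1$ put $D_i:=\{r\in R: r-1\in J^i\}$. These are normal subgroups of $\Gamma$, and $D_2=R_1$. The group $R/D_{N+1}$ is a finite $q$-group, as it embeds in $1+J/J^{N+1}$. The map $r\mapsto r-1$ induces an injective and $\Gamma$-equivariant homomorphism
\begin{equation}\label{eq: embedding}
D_N/D_{N+1}\hookrightarrow J^N/J^{N+1}\cong V^{\otimes N} .
\end{equation}
Since $N$ is a power of $q$, we have $r^N-1=(r-1)^N$ in $\F_q[R]$. Therefore
\begin{equation}\label{eq: power}
r^N\in D_N,\quad\text{and its image under \eqref{eq: embedding} is } [r]^{\otimes N}
\end{equation}
for every $r\in R$. In particular $W$ lies in the image of \eqref{eq: embedding}, and we may regard it as a normal subgroup of the finite group $\Gamma/D_{N+1}$.

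\textbf{Step 3: the group $G$.} By \eqref{eq: invariance}, the subgroup $\ker\theta\subseteq W$ is normal in $\Gamma/D_{N+1}$. We define
\[
G:=(\Gamma/D_{N+1})/\ker\theta .
\]
Again by \eqref{eq: invariance}, the subgroup $W/\ker\theta$ is central in $G$. We identify it with a subspace of $\F_q^\Lambda$ by means of $\theta$. The kernel $P$ of $G\to A$ is the image of $R$, so it is a $q$-group and it contains $W/\ker\theta$.

As $N\geq2$, we have $D_N\subseteq R_1$. Thus $G$ maps onto $E$, and the kernel is the image of $R_1$, namely $\Phi(P)$. If a subgroup $K$ of $G$ maps onto $E$, then $K\cap P$ maps onto $P/\Phi(P)$. This forces $P\subseteq K$, and so $K=G$. Since $E$ is $2$-generated, so is $G$.

\textbf{Step 4: powers of primitive elements.} Let $g\in G$ be primitive and put $m:=o(\bar g)$. Choose a lift $\gamma\in\Gamma$ of $g$, so that $r:=\gamma^m$ belongs to $R$. The image of $g$ in $E$ is primitive. Hence $[r]=s\,v_L$ for some $s\in\F_q^*$ and some $L\in\mathcal L$ with $A_L=\langle\bar g\rangle$. By \eqref{eq: power} we get
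\[
g^{mN}=\theta\left([r]^{\otimes N}\right)=s^N e_{\lambda(\bar g)} .
\]
This is a central element of order $q$ of $G$, contained in $P$. So $Z_g=\F_q\,e_{\lambda(\bar g)}$, and the element $g^m$ of the $q$-group $P$ has order $qN\geq q^2$. Both statements follow.
\end{proof}

\subsection{The construction for several primes}

Let $\pi$ be a non-empty finite set of primes. For each $q\in\pi$ choose a $q$-separating epimorphism $\Gamma_q\to A$, which exists by Lemma \ref{lem: separating}(1), and a labelling $\lambda_q$ of $A$. Let $G_q\to A$ be the extension given by Proposition \ref{prop: one_prime}, with kernel $P_q$. We form the fibre product
\begin{equation}\label{eq: fibre_product}
G:=\Big\{(g_q)\in\prod_{q\in\pi}G_q \ :\ \text{all the } g_q \text{ have the same image in } A\Big\}.
\end{equation}
It maps onto every $G_q$, and it is an extension of $A$ by the nilpotent group $\prod_{q\in\pi}P_q$.

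\begin{theorem}\label{thm: realization}
The group $G$ defined in \eqref{eq: fibre_product} has the following properties.
\begin{enumerate}
\item $G$ is $2$-generated, $\pi(G)=\pi\cup\pi(A)$, and every generating triple of $G$ is hyperbolic. If all the groups $\Gamma_q$ are perfect, then $G$ is perfect.
\item If $S_1,\dots,S_n$ is a Beauville structure of $G$, then
\begin{equation}\label{eq: labels}
\lambda_q(\bar S_1)\cap\dots\cap\lambda_q(\bar S_n)=\emptyset\qquad\text{for every } q\in\pi .
\end{equation}
\item Conversely, let $S_1,\dots,S_n$ be generating triples of $G$ satisfying \eqref{eq: labels}. Assume that $\pi(A)\subseteq\pi$, or that $\bar S_1,\dots,\bar S_n$ is a Beauville structure of $A$. Then $S_1,\dots,S_n$ is a Beauville structure of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $K$ be a subgroup of $G$ that maps onto every $G_q$. For each $q$, the index of $K$ divides the order $\prod_{q'\neq q}|P_{q'}|$ of the kernel of $G\to G_q$. These numbers have greatest common divisor $1$, so $K=G$.

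Take a generating pair of $A$ and lift it to a generating pair of each $G_q$, by Lemma \ref{lem: Gaschutz}. The lifts define two elements of $G$, and by the previous observation they generate $G$. If every $\Gamma_q$ is perfect, then so is every $G_q$, and the same observation applies to $K=[G,G]$.

If $g=(g_q)$ is primitive in $G$, then $g_q$ is primitive in $G_q$. By Proposition \ref{prop: one_prime}(1) we have $P_q\neq1$, which gives $\pi(G)$, and $o(g)\geq4$, which gives the hyperbolicity.

(2) and (3). Let $g=(g_q)$ be primitive and put $m:=o(\bar g)$. The element $g^m$ belongs to the product of the groups $P_q$, whose orders are pairwise coprime. So each of its components $g_q^m\in P_q$, seen as an element of $G$, is a power of $g$. It follows that, for $q\in\pi$, the subgroup of order $q$ of $\langle g\rangle$ is $Z_{g_q}\subseteq P_q$. It is central in $G$, so it is alone in its conjugacy class. By Proposition \ref{prop: one_prime}(2), the sets $\cP(S_i)$ have a common class of subgroups of order $q$ if and only if the sets $\lambda_q(\bar S_i)$ have a common label. By Lemma \ref{lem: prime_order} this proves (2), and also (3) when $\pi(A)\subseteq\pi$.

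Finally, a subgroup of prime order $\ell\notin\pi$ maps injectively to $A$. If it is contained in all the $\Sigma(S_i)$, then its image is contained in all the $\Sigma(\bar S_i)$. This is impossible when $\bar S_1,\dots,\bar S_n$ is a Beauville structure.
\end{proof}

Theorem \ref{thm: short} is the case $\pi(A)\subseteq\pi$.

\begin{remark}\label{rem: covering}
By Lemma \ref{lem: Gaschutz}, the triples $\bar S$ are all the generating triples of $A$. So, when $\pi(A)\subseteq\pi$, the number $d(G)$ is the least $n$ for which there are generating triples $T_1,\dots,T_n$ of $A$ with $\lambda_q(T_1)\cap\dots\cap\lambda_q(T_n)=\emptyset$ for all $q\in\pi$.
\end{remark}

\section{Groups of any Beauville dimension}\label{sec: all_values}

In this section we prove Theorem \ref{thm: all_values} and Corollary \ref{cor: geometry}. Both parts of the theorem rest on the same choice of labellings.

\begin{proposition}\label{prop: n_triples}
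Let $A$ be a finite non-cyclic group with generating triples $T_1,\dots,T_n$, where $n\geq2$. Suppose that entries of two different triples never generate conjugate subgroups. Let $\pi$ be a finite set of at least $n$ primes, and assume that $\pi(A)\subseteq\pi$ or that $T_1,\dots,T_n$ is a Beauville structure. Then there are labellings $\lambda_q$, $q\in\pi$, for which the group \eqref{eq: fibre_product} has $d(G)=n$, whatever the choice of the $\Gamma_q$.
\end{proposition}

\begin{proof}
Let $\mathcal U_j$ be the set of conjugacy classes of the cyclic subgroups generated by the entries of $T_j$. The sets $\mathcal U_1,\dots,\mathcal U_n$ are pairwise disjoint. Choose a surjection $\pi\to\{1,\dots,n\}$, $q\mapsto j(q)$, and let $\lambda_q$ be equal to $1$ on $\mathcal U_{j(q)}$ and to $0$ elsewhere.

We have $\lambda_q(T_j)=\{1\}$ for $j=j(q)$, and $\lambda_q(T_j)=\{0\}$ for the other indices $j$. By Theorem \ref{thm: realization}(3), any lifts of $T_1,\dots,T_n$ to generating triples of $G$ form a Beauville structure. Hence $d(G)\leq n$.

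Consider now an arbitrary Beauville structure of $G$. By Theorem \ref{thm: realization}(2), for each $q\in\pi$ it contains a triple $S$ with $0\notin\lambda_q(\bar S)$. This means that the classes of all three entries of $\bar S$ lie in $\mathcal U_{j(q)}$. As the $\mathcal U_j$ are disjoint, different values of $j(q)$ require different triples. Hence $d(G)\geq n$.
\end{proof}

\subsection{Extensions by solvable groups}

\begin{proof}[Proof of Theorem \ref{thm: all_values}(1)]
Choose $p\in\pi$ and a power $m$ of $p$ with $m>12n$. For $j=1,\dots,n$ consider the integer vectors
\begin{equation}\label{eq: vectors}
(1,3j),\qquad (1,3j+1),\qquad (-2,-6j-1).
\end{equation}
Their sum is zero and the first two have determinant $1$, so they give a generating triple of $\Z_m^2$. The determinant of two vectors belonging to different indices $j$ is a non-zero integer of absolute value less than $12n$. It is then non-zero modulo $m$, so the two vectors generate different subgroups of $\Z_m^2$.

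Let $h_1,h_2$ generate $H$, and let $A$ be the subgroup of $H\times\Z_m^2$ generated by $(h_1,(1,0))$ and $(h_2,(0,1))$. It maps onto both factors, so it is not cyclic, and $\pi(A)\subseteq\pi$. By Lemma \ref{lem: Gaschutz}, the triples \eqref{eq: vectors} lift to generating triples $T_1,\dots,T_n$ of $A$. They satisfy the assumption of Proposition \ref{prop: n_triples}, because conjugate subgroups of $A$ have the same image in $\Z_m^2$.

We obtain a group $G$ with $d(G)=n$ and $\pi(G)=\pi$. The kernel of $G\to A$ is nilpotent and the kernel of $A\to H$ is abelian, so the kernel of $G\to H$ is solvable.
\end{proof}

\subsection{Perfect groups}

\begin{proof}[Proof of Theorem \ref{thm: all_values}(2)]
Choose distinct primes $r_1,\dots,r_n\geq7$. By Dirichlet's theorem there is a prime $\ell\equiv1\pmod{r_1\cdots r_n}$. We take $A:=\PSL(2,\F_\ell)$.

For each $r\in\{r_1,\dots,r_n\}$, the group $A$ has a generating triple whose entries all have order $r$. This is well known from Macbeath's work \cite{Mac69}, and we recall the argument. Let $\zeta\in\F_\ell^*$ have order $r$, put $t:=\zeta+\zeta^{-1}$, and consider in $\SL(2,\F_\ell)$ the matrices
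\[
x:=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad
y:=\begin{pmatrix}\zeta&0\\t-\zeta^2-\zeta^{-2}&\zeta^{-1}\end{pmatrix}.
\]
The matrices $x$, $y$ and $xy$ have trace $t$, so their images in $A$ have order $r$. By the Fricke trace identity,
\[
\tr(xyx^{-1}y^{-1})-2=3t^2-t^3-4=-(t-2)^2(t+1),
\]
which is not zero because $\zeta^3\neq1$. Hence $x$ and $y$ have no common eigenvector over $\overline{\F}_\ell$. By Dickson's theorem \cite[II.8.27]{Hup67}, a proper subgroup of $A$ fixes a point of $\mathbb P^1(\overline{\F}_\ell)$, or is dihedral, or is isomorphic to one of $\mathcal A_4$, $\mathcal S_4$, $\mathcal A_5$. A dihedral group is not generated by elements of odd order, and the last three groups have no element of order $r$. So the images of $x$ and $y$ generate $A$.

Let $T_j$ be such a triple for $r=r_j$. Entries of different triples have coprime orders. Thus they do not generate conjugate subgroups, and $T_1,\dots,T_n$ is a Beauville structure of $A$. Let $\pi$ be a set of $n$ primes not dividing $|A|$. Since $A$ is non-abelian simple, Lemma \ref{lem: separating}(2) allows us to take $\Gamma_q=A*A$ for all $q\in\pi$, and this group is perfect. Proposition \ref{prop: n_triples} gives a group $G$ with $d(G)=n$, which is perfect by Theorem \ref{thm: realization}(1).
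\end{proof}

\subsection{The geometric consequence}

\begin{proof}[Proof of Corollary \ref{cor: geometry}]
Let $G$ be the group constructed in the proof of Theorem \ref{thm: all_values}(1), for $H$ trivial and $\pi$ a set of $n$ primes greater than $n$. Its generating triples are hyperbolic, so Proposition \ref{prop: dictionary}(1) gives the required manifold of dimension $n$.

Suppose that $G$ acts freely, with rigid quotient, on a product of $m<n$ curves of genus at least two. Every automorphism of such a product permutes the factors, and those inducing the trivial permutation act diagonally, see \cite[Section 3]{Cat00}. The resulting homomorphism $G\to\mathcal S_m$ is trivial, because $|G|$ is prime to $m!$. So the action is diagonal, and Proposition \ref{prop: dictionary}(2) gives $d(G)\leq m$, a contradiction.
\end{proof}

\section{The Beauville dimension and the number of prime divisors}\label{sec: primes}

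In this section we prove Theorem \ref{thm: spectrum}. The case $k\geq2$ follows from Propositions \ref{prop: upper_bound} and \ref{prop: sharp}. Table \ref{table: p-groups} follows from Propositions \ref{prop: upper_bound}, \ref{prop: four} and \ref{prop: seven}, together with Examples \ref{ex: two_four} and \ref{ex: three}.

\subsection{The upper bound}

\begin{proposition}\label{prop: upper_bound}
Let $G$ be a generalised Beauville group whose order has $k$ prime divisors. Then $d(G)\leq\max\{4,3k\}$.
\end{proposition}

\begin{proof}
Let $S_1,\dots,S_n$ be a Beauville structure with $n=d(G)$. By minimality and Lemma \ref{lem: prime_order}, for each $i$ there is a class $c_i$ such that
\begin{equation}\label{eq: witnesses}
c_i\in\cP(S_j)\quad\text{for all } j\neq i,\qquad c_i\notin\cP(S_i).
\end{equation}
The classes $c_1,\dots,c_n$ are then distinct. If they all consist of subgroups of the same order, then $\cP(S_1)$ contains $n-1$ classes of that order, and so $n\leq4$.

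Otherwise, given any prime $q$, there is an index $j$ such that the subgroups in $c_j$ do not have order $q$. All the classes $c_i$ of order $q$ belong to $\cP(S_j)$, so there are at most three of them. Summing over $q\in\pi(G)$ we get $n\leq3k$.
\end{proof}

\subsection{Groups whose order has at least two prime divisors}

\begin{proposition}\label{prop: sharp}
Let $\pi$ be a set of $k$ primes containing $2$ and $3$, and let $2\leq n\leq3k$. Then there is a solvable group $G$ with $\pi(G)=\pi$ and $d(G)=n$.
\end{proposition}

\begin{proof}
The case $n=2$ is contained in Theorem \ref{thm: all_values}(1), so we assume $n\geq3$. Choose $e$ with $2^{e-1}\geq k$, and put
\[
B:=\Z_{2^e}^2,\qquad A:=B\times\Z_3 .
\]
We call \textit{colours} the three non-zero elements of $A/2A\cong\Z_2^2$. Let $\mathcal C$ be the set of colours, and fix a permutation $c\mapsto c^+$ of $\mathcal C$ without fixed points. An element $a\notin2A$ has a colour $c(a)$, which depends only on $\langle a\rangle$. The three entries of a generating triple of $A$ have the three different colours.

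Since $3\leq n\leq3k$, there is a surjection
\[
\iota\colon\pi\times\mathcal C\longrightarrow\{1,\dots,n\}
\]
such that pairs with the same image have the same colour. Let $c_i$ be the colour of the pairs in $\iota^{-1}(i)$. Each colour occurs at most $k$ times among $c_1,\dots,c_n$, while $B$ has $2^{e-1}$ cyclic subgroups of order $2^e$ of each colour. So we can choose distinct cyclic subgroups $U_1,\dots,U_n$ of $B$ such that $U_i$ has order $2^e$ and colour $c_i$.

We say that a generating triple of $A$ has \textit{type $i$} if one of its entries generates $U_i$. Any two entries generate $A$, so at most one entry lies in $B$. Hence a triple has at most one type. Moreover every type occurs: if $u$ generates $U_i$ and $(u,u')$ is a basis of $B$, then $(u,0)$ and $(u',1)$ generate $A$.

For $q\in\pi$ and $a\notin2A$ we define
\[
\lambda_q(a):=\begin{cases}
c(a)^+&\text{if }\langle a\rangle=U_{\iota(q,c(a))},\\
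c(a)&\text{otherwise.}
\end{cases}
\]
On the cyclic subgroups of $2A$ we choose the labels arbitrarily.

Let $T$ be a generating triple of $A$. At most one entry of $T$ has a label different from its colour. If an entry of colour $c$ does, then $\lambda_q(T)=\mathcal C\setminus\{c\}$, and if no entry does, then $\lambda_q(T)=\mathcal C$. Therefore
\[
c\notin\lambda_q(T)\iff T\text{ has type }\iota(q,c).
\]
So a family of triples of $A$ has no common label for any $q\in\pi$ if and only if it contains a triple of each of the $n$ types. The smallest such family has $n$ members. By Remark \ref{rem: covering}, the group \eqref{eq: fibre_product} has $d(G)=n$. It is solvable, and $\pi(G)=\pi$.
\end{proof}

\subsection{Groups of prime power order}

Let $G$ be a generalised Beauville $p$-group. It is not cyclic, since otherwise its only subgroup of order $p$ would lie in every $\Sigma(S)$. So $G/\Phi(G)\cong\Z_p^2$, and $G$ has $p+1$ maximal subgroups $M_0,\dots,M_p$. The sets $X_i:=M_i\setminus\Phi(G)$ have the same size $s$ and form a partition of $G\setminus\Phi(G)$. Two elements generate $G$ if and only if they lie in two different sets $X_i$.

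For $g\notin\Phi(G)$, let $\kappa(g)$ be the conjugacy class of the subgroup of order $p$ of $\langle g\rangle$. Thus $\cP(S)=\{\kappa(x),\kappa(y),\kappa(z)\}$ for a generating triple $S=(x,y,z)$. Since $G$ has a Beauville structure, no class belongs to $\cP(S)$ for all $S$.

\begin{proposition}\label{prop: four}
If $d(G)=4$, then $p=3$.
\end{proposition}

\begin{proof}
Take a Beauville structure $S_1,\dots,S_4$ and classes $c_1,\dots,c_4$ as in \eqref{eq: witnesses}. As $\cP(S_j)$ has at most three elements, it is equal to $\{c_i:i\neq j\}$. Hence every pair of the classes $c_i$ is the intersection of two of the sets $\cP(S_j)$.

Let $S$ be any generating triple. Since $d(G)>3$, the set $\cP(S)$ meets each of these pairs. So it contains three of the classes $c_i$, and the three entries of $S$ have three different classes, all among $c_1,\dots,c_4$. It follows that $\kappa(X_0),\dots,\kappa(X_p)$ are pairwise disjoint non-empty subsets of $\{c_1,\dots,c_4\}$. This gives $p\leq3$.

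If $p=2$, then one of these three subsets consists of a single class. But every generating triple has an entry in each of $X_0,X_1,X_2$, so this class belongs to every $\cP(S)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop: seven}
If $p\geq7$, then $d(G)=2$.
\end{proposition}

\begin{proof}
For a set $\mathcal B$ of conjugacy classes of subgroups of order $p$, define
\[
\mu(\mathcal B):=\frac1s\,\big|\{g\in G\setminus\Phi(G):\kappa(g)\in\mathcal B\}\big| .
\]
The function $\mu$ is additive, and its value on the set of all classes is $p+1$.

We claim that $\mu(\mathcal B)\leq2$ whenever no generating triple $S$ satisfies $\cP(S)\subseteq\mathcal B$. We may assume that $\kappa(x)\in\mathcal B$ for some $x\in X_0$. The set $G\setminus M_0$ has $ps$ elements and is a union of cosets $\langle x\rangle y$. Suppose that $\kappa(x^ay)$ and $\kappa(x^by)$ both lie in $\mathcal B$, with $y\notin M_0$ and $a\not\equiv b\pmod p$. Then
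\[
S=\left(x^{b-a},\ x^ay,\ (x^by)^{-1}\right)
\]
is a generating triple with $\cP(S)\subseteq\mathcal B$, against the assumption. So in each coset the proportion of the elements with class in $\mathcal B$ is at most $1/p$. This gives at most $s$ such elements in $G\setminus M_0$. There are at most $s$ more in $X_0$, and the claim follows.

Assume by contradiction that $d(G)>2$, and let $c$ be a class. Some triple $S'$ has $c\notin\cP(S')$. Hence no triple $S$ has $\cP(S)=\{c\}$, since otherwise $S,S'$ would be a Beauville structure. By the claim, $\mu(\{c\})\leq2$ for every $c$.

Adding one class at a time, we find a set $\mathcal B$ with $2<\mu(\mathcal B)\leq4$. Its complement $\mathcal B'$ has $\mu(\mathcal B')\geq p-3>2$. By the claim there are generating triples $S$ and $S'$ with $\cP(S)\subseteq\mathcal B$ and $\cP(S')\subseteq\mathcal B'$. They form a Beauville structure of length two, a contradiction.
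\end{proof}

It remains to show that all the entries of Table \ref{table: p-groups} occur. The values in the first example are not new, and we include them for completeness.

\begin{example}\label{ex: two_four}
Let $p$ be any prime, let $m>24$ be a power of $p$, and put $A:=\Z_m^2$ and $\pi:=\{p\}$. Let $T_1,T_2$ be the triples \eqref{eq: vectors} for $j=1,2$. Give the label $1$ to the subgroups generated by the entries of $T_1$, and the label $0$ to all the others. By Remark \ref{rem: covering} we obtain a $p$-group with $d(G)=2$.

The group $\Z_3^2$ has four subgroups of order $3$. Each set $\cP(S)$ omits exactly one of them, and each of them is omitted for some $S$. So $d(\Z_3^2)=4$, as in \cite{CF}.
\end{example}

\begin{example}\label{ex: three}
Let $p\in\{2,3,5\}$, and put $A:=\Z_{p^2}^2$ and $\pi:=\{p\}$. Each of the $p+1$ lines of $A/pA$ is the image of exactly $p$ cyclic subgroups of order $p^2$. The entries of a generating triple lie over three different lines. Conversely, let $\langle u\rangle,\langle v\rangle,\langle w\rangle$ lie over three different lines. Then $w=\alpha u+\beta v$ with $\alpha,\beta$ prime to $p$, and the three subgroups are generated by the entries of the generating triple $(\alpha u,\beta v,-w)$.

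We choose a labelling $\lambda$ with values in $\{\mathsf a,\mathsf b,\mathsf c\}$ so that the sets of labels occurring over the $p+1$ lines are the following:
\[
\begin{array}{c|l}
p&\text{labels over the lines of } A/pA\\
\hline
2&\{\mathsf a,\mathsf b\},\ \{\mathsf b,\mathsf c\},\ \{\mathsf a,\mathsf c\}\\
3&\{\mathsf a\},\ \{\mathsf b\},\ \{\mathsf a,\mathsf c\},\ \{\mathsf b,\mathsf c\}\\
5&\{\mathsf a\},\ \{\mathsf a\},\ \{\mathsf b\},\ \{\mathsf b\},\ \{\mathsf c\},\ \{\mathsf c\}
\end{array}
\]
Every label occurs over only two lines. So each set $\lambda(T)$ contains at least two of the three labels, and any two of these sets meet. On the other hand, for each label there are at least three lines over which a different label occurs. So each of the three labels is omitted by some $\lambda(T)$. By Remark \ref{rem: covering} we obtain a $p$-group with $d(G)=3$.
\end{example}

This completes the proof of Theorem \ref{thm: spectrum}. Note that Example \ref{ex: three} answers \cite[Problem 4.3]{CF} already among $2$-groups and among $5$-groups.

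\section{Some remarks on the groups obtained}\label{sec: remarks}

\begin{remark}
The groups of Theorem \ref{thm: all_values}(1) with $H$ trivial, and those of Proposition \ref{prop: sharp}, have nilpotent commutator subgroup. They cannot be replaced by nilpotent groups when $n>4$. Indeed, let $G$ be a nilpotent generalised Beauville group. No non-trivial Sylow subgroup $G_p$ is cyclic, since otherwise its subgroup of order $p$ would lie in every $\Sigma(S)$. A generating triple $S$ of $G$ is then an arbitrary choice of a generating triple $S_p$ of each $G_p$, and $\cP(S)$ is the disjoint union of the sets $\cP(S_p)$. Hence $d(G)=\max_p d(G_p)\leq4$. By Proposition \ref{prop: seven}, we even have $d(G)=2$ if $|G|$ is prime to $30$.
\end{remark}

\begin{remark}
Ruhland's invariant $d_{\mathcal U}(G)$ is the least dimension of a rigid manifold of general type having a minimal realization as a free diagonal quotient of a product of curves by $G$, see \cite{Ruh}. A realization that is faithful on each factor is minimal. So Proposition \ref{prop: dictionary} and Theorem \ref{thm: realization}(1) give $d_{\mathcal U}(G)=d(G)$ for every generalised Beauville group of the form \eqref{eq: fibre_product}. In particular, $d_{\mathcal U}$ takes every value $n\geq2$ on $2$-generated groups.
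\end{remark}

\begin{remark}
An integer $M$ has at most $(1+o(1))\log M/\log\log M$ prime divisors. So Proposition \ref{prop: upper_bound} gives
\[
d(G)\leq(3+o(1))\,\frac{\log|G|}{\log\log|G|}
\]
for generalised Beauville groups. Our groups are far larger than this inequality requires, and we have not tried to minimize their order. We do not know the order of the smallest group of Beauville dimension $5$.
\end{remark}

\end{document}
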